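# A short proof of the deformation equivalence for bounded t-structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genovese, Lowen, Symons and Van den Bergh proved that the bounded t-deformations of a dg-category with a bounded t-structure are equivalent to the dg-deformations of the derived injectives of its ind-completion. We give a short direct proof. The inverse equivalence is constructed as a triangulated hull, and an elementary truncation argument replaces the lifting of Grothendieck and coherence properties. The proof needs no coherence assumption on the base rings.

## 1. Statement and earlier work

All dg-rings are commutative and concentrated in degrees $\le 0$. Tensor products are derived, and $\otimes$ means $\otimes_R$. A *functor* between $R$-linear dg-categories is a morphism in the homotopy category $\mathrm{Hqe}(R)$, that is, an isomorphism class of quasi-functors. "Fully faithful" and "equivalence" mean quasi-fully faithful and quasi-equivalence. A *bounded t-category* is a pretriangulated dg-category with a bounded t-structure. A dg-category is *connective* if its Hom complexes have no cohomology in positive degrees.

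Let $\theta:R\to S$ be a map of dg-rings. Restriction of scalars $\mathrm{Hqe}(S)\to\mathrm{Hqe}(R)$ has a left adjoint $S\otimes-$ and a right adjoint $(-)_{(S)}$. If $\mathcal A$ is a bounded t-category, so is $\mathcal A_{(S)}$. The two halves of its t-structure are the preimages of those of $\mathcal A$ under the counit (see §4).

Fix an essentially small $S$-linear bounded t-category $\mathcal B$. Let $J=\operatorname{Inj}\mathcal B$ be the dg-category of derived injectives of its ind-completion, recalled in §3. In [GLSV] it is denoted $\mathrm{DGInj}(\mathrm{Ind}^{\mathrm{dg},Q,+}(\mathcal B))$. The two deformation problems of [GLSV] are as follows.

- A *bounded t-deformation* of $\mathcal B$ is an $R$-linear bounded t-category $\mathcal A$ with an $R$-linear functor $i:\mathcal B\to\mathcal A$ whose adjoint $\mathcal B\to\mathcal A_{(S)}$ is a t-exact equivalence. With t-exact equivalences under $\mathcal B$ as morphisms, these form a groupoid $\mathrm{Def}^{t,b}_{\mathcal B}(\theta)$.
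- A *dg-deformation* of $J$ is an $R$-linear dg-category $I$ with an $R$-linear functor $p:I\to J$ whose adjoint $S\otimes I\to J$ is an equivalence. With equivalences over $J$ as morphisms, these form a groupoid $\mathrm{Def}^{\mathrm{dg}}_J(\theta)$.

The standing conventions of [GLSV] include the following condition.

**(C)** The map $\theta$ is surjective with nilpotent kernel $K$, the ring $H^0R$ is coherent, and all $H^jR$ and $H^jS$ are finitely presented over $H^0R$.

We work under weaker hypotheses.

**(H1)** The map $H^0R\to H^0S$ is surjective with nilpotent kernel $\mathfrak n$.

**(H2)** The $R$-module $S$ has a semifree resolution $F\to S$ whose basis lies in degrees $\le0$ and is finite in each degree.

These imply that $H^0S$ is finitely presented over $H^0R$, so $\mathfrak n$ is finitely generated.

**Theorem.**

1. *Assume (H1) and (H2). Then $(\mathcal A,i)\mapsto(\operatorname{Inj}\mathcal A,\,i^*)$, where $i^*$ is restriction of modules, is an equivalence from $\mathrm{Def}^{t,b}_{\mathcal B}(\theta)$ to the groupoid of connective dg-deformations of $J$. It is pseudonatural in $\theta$ with respect to arbitrary maps of dg-rings over $S$.*
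2. *Assume (C). Then (H1) and (H2) hold, and every dg-deformation of $J$ is connective. Hence, naturally in $\theta$,*
$$\mathrm{Def}^{t,b}_{\mathcal B}(\theta)\simeq\mathrm{Def}^{\mathrm{dg}}_{J}(\theta).$$

The construction $\operatorname{Inj}$ is contravariant. On groupoids we make it covariant by inverting arrows.

**Earlier work.** The equivalence in part 2 is the main theorem of [GLSV]. It is modelled on the abelian theory of Lowen and Van den Bergh [LV]. Its proof in [GLSV], the only one I know, passes through three intermediate deformation problems. It uses the reconstruction of t-structures by twisted complexes [GLV1] and the lifting theorem for categories of derived injectives [GLV2]. It then lifts products, coproducts, exact filtered colimits, generators, completeness, compactness and local coherence along a deformation.

Iwanari [I1, I2] has since shown that Hochschild cochains control the deformations of presentable categories with complete t-structures over Artin algebras over a field. That is a different deformation problem, and we do not use those results.

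**What is new.** We compare the two groupoids directly, without the intermediate problems or the reconstruction and lifting theorems just listed. Two arguments make this possible.

- Proposition 3 builds the small category $\mathcal A$ directly from $I$.
- In §6, one bimodule is read in two directions. Together with Nakayama's lemma, this identifies $I$ with $\operatorname{Inj}\mathcal A$.

Part 1 also extends the theorem. It applies to $S[\epsilon]/(\epsilon^2)\to S$ for noncoherent $S$. It also applies to $k[t]\to k$ with $k$ a field and $|t|=-2$, whose kernel is not nilpotent. In that case connectivity must be imposed, since $k[t,t^{-1}]$ is a dg-deformation of the zero category.

Several ingredients are known, and we reprove what we need of them. For the t-structure on an ind-completion see [Lu, C.2.4.3] and [AGH, Proposition 2.13]. For derived injectives see [RVN] and [Lu, §C.5.7]. Lemma 1(b) is an easy part of the reconstruction in [GLV1]. Proposition 2 follows the pattern of the abelian case [LV, Lo]. The t-structure on $\mathcal A_{(S)}$, its heart, and the idea of finding a t-deformation among left $I$-modules come from [GLV2].

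## 2. Standard tools

As in [GLSV], we assume the universe axiom and fix universes $\mathbb U\in\mathbb V$. "Small" means essentially $\mathbb U$-small. The base rings are small, and deformations are only assumed essentially $\mathbb V$-small.

For a dg-category $\mathfrak a$, let $D(\mathfrak a)$ be the derived dg-category of right $\mathfrak a$-modules with small cohomology groups. Put
$$L(\mathfrak a)=D(\mathfrak a^{\mathrm{op}})^{\mathrm{op}}.$$
For both, restriction along a functor $f$ is written $f^*$. We write $\operatorname{RHom}$ for Hom complexes and $\operatorname{Hom}$ for their $H^0$. Subcategories are full and closed under isomorphism. Colimits are homotopy colimits, taken in the underlying $\infty$-category. In $D(\mathfrak a)$ they are computed pointwise.

If $\mathfrak a$ is connective, $D(\mathfrak a)$ has the standard t-structure, whose heart consists of the $H^0\mathfrak a$-modules. We then give $L(\mathfrak a)$ the t-structure opposite to the standard one on $D(\mathfrak a^{\mathrm{op}})$.

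We use the usual dictionary between functors and bimodules; see [T, §§4, 6], and [GLV2, §2] for quasi-functors over a dg-ring. For $\mathcal C\subset D(\mathfrak a)$, functors $\mathfrak b\to\mathcal C$ correspond naturally to isomorphism classes of objects $M\in D(\mathfrak a\otimes\mathfrak b^{\mathrm{op}})$ with $M(-,b)\in\mathcal C$ for all $b$. The quasi-functor attached to $M$ is $(C,b)\mapsto\operatorname{RHom}(C,M(-,b))$. This has three formal consequences.

**(M1)** A functor with values in the essential image of a fully faithful functor factors uniquely through it.

**(M2)** Reading a bimodule in its other variable gives a bijection $\phi\mapsto\phi^\dagger$ from functors $\mathfrak b\to D(\mathfrak a)$ to functors $\mathfrak a\to L(\mathfrak b)$. For $f:\mathfrak a'\to\mathfrak a$ and $g:\mathfrak b'\to\mathfrak b$,
$$(f^*\phi\, g)^\dagger=g^*\phi^\dagger f.$$

**(M3)** For $\mathcal C\subset D(\mathfrak a)$, the category $\mathcal C_{(S)}$ is the preimage of $\mathcal C$ under the restriction $D(S\otimes\mathfrak a)\to D(\mathfrak a)$, and the counit is this restriction. Indeed, the preimage has the required universal property, because $(S\otimes\mathfrak a)\otimes_S\mathfrak b^{\mathrm{op}}=\mathfrak a\otimes\mathfrak b^{\mathrm{op}}$ for $S$-linear $\mathfrak b$. Taking opposites gives the same statement for $L$.

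We also use two facts about $D(\mathfrak a)$ for small $\mathfrak a$.

- A cohomological functor on $D(\mathfrak a)$ that sends coproducts to products is representable [N, Theorem 3.1].
- A set $\Sigma$ of compact objects with $\Sigma[1]\subset\Sigma$ generates a t-structure. Its coaisle is $D^{>0}=\Sigma^\perp$, and its aisle $D^{\le0}$ is the closure of $\Sigma$ under coproducts and extensions [AJS, Theorem A.1].

## 3. Derived injectives

Let $\mathcal A$ be a small bounded t-category, viewed inside $D(\mathcal A)$ by Yoneda. A semifree module is the directed union of its submodules spanned by finite, differential-closed parts of its basis. These submodules are iterated cones of shifted representables, so they lie in $\mathcal A$. Hence every object of $D(\mathcal A)$ is a filtered colimit of objects of $\mathcal A$. If $\mathcal A$ is strongly pretriangulated, the submodules are strictly representable, so $D(\mathcal A)$ is equivalent to the category $\mathrm{Ind}^{\mathrm{dg},Q}(\mathcal A)$ of [GLSV].

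As in [GLSV], give $D(\mathcal A)$ the t-structure generated by $\mathcal A^{\le0}$. The inclusion of $\mathcal A$ is t-exact. Since $\mathcal A$ is bounded,
$$X\in D(\mathcal A)^{\ge n}\iff X(A)\in D(R)^{\ge n}\ \text{ for all }A\in\mathcal A^\heartsuit.\tag{1}$$
In particular $\bigcap_nD(\mathcal A)^{\ge n}=0$.

The aisle is closed under colimits, and by (1) the coaisle is closed under filtered colimits. So truncations commute with filtered colimits. Therefore every object of $D(\mathcal A)^{\le0}$, of $D(\mathcal A)^{\ge0}$, or of the heart $\mathcal G_{\mathcal A}$ is a filtered colimit of objects of $\mathcal A^{\le0}$, $\mathcal A^{\ge0}$, or $\mathcal A^\heartsuit$ respectively. Objects of $\mathcal A^\heartsuit$ are compact, hence finitely presented in $\mathcal G_{\mathcal A}$. Thus $\mathcal G_{\mathcal A}=\operatorname{Ind}(\mathcal A^\heartsuit)$. This is a Grothendieck category, so it has injective hulls.

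For an injective $Q\in\mathcal G_{\mathcal A}$, Brown representability gives an object $E_Q$ representing $\operatorname{Hom}(H^0(-),Q)$. Thus
$$\operatorname{Hom}(X,E_Q[j])=\operatorname{Hom}(H^{-j}X,Q).\tag{2}$$
It follows that $E_Q\in D(\mathcal A)^{\ge0}$ and $H^0E_Q=Q$. The objects $E_Q$ are the *derived injectives*, both of $D(\mathcal A)$ and of its left bounded part. They form a dg-category $\operatorname{Inj}\mathcal A$, which is connective by (2).

Let $\iota_{\mathcal A}:\operatorname{Inj}\mathcal A\to D(\mathcal A)$ be the inclusion, and put
$$h_{\mathcal A}=\iota_{\mathcal A}^\dagger:\mathcal A\longrightarrow L(\operatorname{Inj}\mathcal A).$$
For $Y\in D(\mathcal A)$, write $Y^\vee$ for the left $\operatorname{Inj}\mathcal A$-module $\operatorname{RHom}(Y,-)$. Then $h_{\mathcal A}(A)=A^\vee$.

**Lemma 1.**

*(a) An object $E\in D(\mathcal A)$ is derived injective if and only if $\operatorname{Hom}(X,E[j])=0$ for all $X\in\mathcal G_{\mathcal A}$ and all $j\ne0$.*

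*(b) The functor $h_{\mathcal A}$ is t-exact and fully faithful.*

*Proof.* (a) Necessity follows from (2). Conversely, assume the vanishing. Then $E\in D(\mathcal A)^{\ge0}$ by (1). The functor $\operatorname{Hom}(-,H^0E)=\operatorname{Hom}(-,E)$ is exact on $\mathcal G_{\mathcal A}$, so $Q=H^0E$ is injective. The map $E\to E_Q$ corresponding to $\mathrm{id}_Q$ induces an isomorphism on $\operatorname{RHom}(A,-)$ for all $A\in\mathcal A^\heartsuit$. These objects generate $D(\mathcal A)$, so the map is an isomorphism.

(b) By (2), the functor $Y\mapsto Y^\vee$ sends $D^{\ge n}$ into $D^{\le-n}$ and $D^{\le n}$ into $D^{\ge-n}$. This gives t-exactness.

Fix $A\in\mathcal A^{\le0}$, and let $C(Y)$ be the fibre of
$$\operatorname{RHom}(A,Y)\longrightarrow\operatorname{RHom}(Y^\vee,A^\vee).$$
By Yoneda, $C$ vanishes on derived injectives. If $Y\in D(\mathcal A)^{\ge n}$, both displayed complexes lie in $D(R)^{\ge n}$, and so does $C(Y)$. An embedding of $H^nY$ into an injective $Q$ gives a map $Y\to E_Q[-n]$. Its fibre $Y'$ lies in $D(\mathcal A)^{\ge n+1}$, and $C(Y')\cong C(Y)$. Repeating this shows that $C(Y)=0$. Since every object of $\mathcal A$ is bounded, full faithfulness follows. ∎

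Let $f:\mathcal A\to\mathcal A'$ be a t-exact functor of small bounded t-categories. The left adjoint $f_!$ of $f^*:D(\mathcal A')\to D(\mathcal A)$ extends $f$ and preserves colimits, so it is t-exact. By Lemma 1(a), $f^*$ therefore restricts to
$$\operatorname{Inj}f:\operatorname{Inj}\mathcal A'\to\operatorname{Inj}\mathcal A .$$
This is the unique functor $g$ with $\iota_{\mathcal A}\,g=f^*\iota_{\mathcal A'}$. By (M2),
$$g=\operatorname{Inj}f\iff g^*h_{\mathcal A}=h_{\mathcal A'}f.\tag{3}$$

## 4. From t-deformations to dg-deformations

We first set up coextension of scalars, for an arbitrary map $R\to S$. Let $\mathcal A$ be a small $R$-linear bounded t-category. We may assume its Hom complexes are h-flat. For $P\in D(R)$ and $X\in D(\mathcal A)$, put
$$[P,X]=\operatorname{RHom}_R(P,X(-))\in D(\mathcal A).$$
By (1),
$$P\in D(R)^{\le-m},\quad X\in D(\mathcal A)^{\ge0}\quad\Longrightarrow\quad[P,X]\in D(\mathcal A)^{\ge m}.\tag{4}$$

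Let $\mathcal M=D(S\otimes\mathcal A)$. The restriction $u:\mathcal M\to D(\mathcal A)$ is conservative and preserves colimits. It has a left adjoint $S\otimes-$ and a right adjoint $c$, with $uc=[S,-]$.

Give $\mathcal M$ the t-structure generated by the objects $S\otimes A$ with $A\in\mathcal A^{\le0}$. By adjunction, $u$ preserves the coaisle. It also preserves the aisle, because for $A\in\mathcal A^{\le0}$ and $X\in D(\mathcal A)^{>0}$, (4) gives
$$\operatorname{Hom}(u(S\otimes A),X)=\operatorname{Hom}(A,[S,X])=0.$$
So $u$ is t-exact. Being conservative, it also reflects the aisle and the coaisle. The t-structure therefore restricts to $\mathcal A_{(S)}=u^{-1}(\mathcal A)$, where it is the bounded t-structure described in §1.

From now on assume (H1) and (H2).

**Proposition 2.** *Let $(\mathcal A,i)$ be a bounded t-deformation of $\mathcal B$.*

*(a) The category $\mathcal A$ is small, and is generated as a triangulated category by $i\mathcal B$.*

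*(b) An object $E\in D(\mathcal A)$ is derived injective if and only if $i^*E$ is.*

*(c) The pair $(\operatorname{Inj}\mathcal A,\operatorname{Inj}i)$ is a connective dg-deformation of $J$.*

*Proof.* We assume that $\mathcal A$ is small, and remove this assumption in Step 5. Identify $\mathcal B$ with $u^{-1}(\mathcal A)\subset\mathcal M$, and $i$ with $u|_{\mathcal B}$.

*Step 1: the hearts.* For $X\in\mathcal G_{\mathcal A}$, let $X^{\mathfrak n}$ be the largest subobject killed by $\mathfrak n$. It is the kernel of the map $X\to X^r$ given by $r$ generators of $\mathfrak n$. For $Y\in\mathcal G_{\mathcal A}$,
$$\operatorname{Hom}(Y,H^0[S,X])=\operatorname{Hom}_{D(R)}(S,\operatorname{RHom}(Y,X))=\operatorname{Hom}_{H^0R}(H^0S,\operatorname{Hom}(Y,X)).$$
So the adjunction $u\dashv H^0c$ between the hearts has as its counit the inclusion $X^{\mathfrak n}\to X$.

For $X=uM$, this counit is also a split epimorphism, hence invertible. As $u$ is conservative, the unit is invertible. Thus $u$ identifies $\mathcal M^\heartsuit$ with the objects of $\mathcal G_{\mathcal A}$ killed by $\mathfrak n$. In particular, $i$ identifies $\mathcal B^\heartsuit$ with the objects of $\mathcal A^\heartsuit$ killed by $\mathfrak n$.

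Passing to ind-objects, $i_!:\mathcal G_{\mathcal B}\to\mathcal G_{\mathcal A}$ is fully faithful. Since $(-)^{\mathfrak n}$ preserves $\mathcal A^\heartsuit$ and commutes with filtered colimits, the image of $i_!$ consists of all objects killed by $\mathfrak n$. We identify $\mathcal G_{\mathcal B}$ with this image.

Every $X\in\mathcal G_{\mathcal A}$ has a finite filtration $X\supset\mathfrak nX\supset\mathfrak n^2X\supset\cdots$ with quotients in $\mathcal G_{\mathcal B}$. If $X\in\mathcal A^\heartsuit$, the quotients lie in $\mathcal B^\heartsuit$. This proves the generation claim in (a). It also shows that the criterion of Lemma 1(a) need only be tested on the objects $i_!Y$ with $Y\in\mathcal G_{\mathcal B}$. Part (b) follows by adjunction.

*Step 2: $\operatorname{Inj}i$ is essentially surjective.* By (2) and adjunction, $i^*E_Q=E_{Q^{\mathfrak n}}$. Given an injective $Q'\in\mathcal G_{\mathcal B}$, let $Q$ be its injective hull in $\mathcal G_{\mathcal A}$. The inclusion $Q'\subset Q^{\mathfrak n}$ is both split and essential, so it is an equality. Hence $E_{Q'}=i^*E_Q$.

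For (c), it remains to compare Hom complexes. Define $y:\mathcal M\to D(\mathcal B)$ by $yM=\operatorname{RHom}(-,M)|_{\mathcal B}$. By adjunction, $i^*=yc$. It suffices to show that both maps
$$S\otimes\operatorname{RHom}(X,E)\xrightarrow{\ \alpha\ }\operatorname{RHom}_{\mathcal M}(cX,cE)\xrightarrow{\ \beta\ }\operatorname{RHom}(ycX,ycE)$$
are quasi-isomorphisms for $X\in D(\mathcal A)^{\ge0}$ and $E\in\operatorname{Inj}\mathcal A$.

Let $F_m\subset F$ be spanned by the basis elements of degree $\ge-m$. It is a finite semifree submodule, and $F/F_m$ lies in degrees $<-m$.

*Step 3: the map $\alpha$.* Consider the evaluation map, natural in $P\in D(R)$,
$$\alpha_P:P\otimes\operatorname{RHom}(X,E)\to\operatorname{RHom}([P,X],E),\qquad v\otimes f\mapsto\big(\varphi\mapsto\pm f(\varphi(v))\big).$$
The formula refers to h-injective models of $X$ and $E$. The adjunction $u\dashv c$ identifies $\alpha$ with $\alpha_S$.

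The map $\alpha_R$ is invertible, hence so is $\alpha_{F_m}$. For $P=F/F_m$, both the source and the target of $\alpha_P$ lie in $D(R)^{<-m}$, by (2) and (4). So the cone of $\alpha_S$ lies in $D(R)^{<-m}$ for every $m$, and is zero.

*Step 4: the map $\beta$.* Applying (4) to $F/F_m$ gives
$$\tau^{<m}[S,X]\cong\tau^{<m}[F_m,X],\quad\text{naturally in }X\in D(\mathcal A)^{\ge0}.$$
Since $F_m$ is finite semifree, $[F_m,-]$ preserves colimits and maps $\mathcal A$ into $\mathcal A$. This has two consequences:

- (i) $c$ preserves filtered colimits of objects of $D(\mathcal A)^{\ge0}$;
- (ii) $\tau^{<m}cA\in\mathcal B$ for all $A\in\mathcal A$ and all $m$.

Call $M\in\mathcal M$ *good* if $\operatorname{RHom}(M,N)\to\operatorname{RHom}(yM,yN)$ is a quasi-isomorphism for all $N\in\mathcal M$. Objects of $\mathcal B$ are good by Yoneda. A colimit of good objects is good if $y$ preserves that colimit.

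Let $A\in\mathcal A$. For any bounded above $Z\in\mathcal M$, the map
$$\operatorname{colim}_m\operatorname{RHom}(Z,\tau^{<m}cA)\to\operatorname{RHom}(Z,cA)$$
is a quasi-isomorphism, because in each degree the cohomology stabilizes to that of the target. Taking for $Z$ the compact generators $S\otimes A'$, $A'\in\mathcal A$, shows that $cA=\operatorname{colim}_m\tau^{<m}cA$. Taking $Z\in\mathcal B$ shows that $y$ preserves this colimit. So $cA$ is good by (ii).

Now write $X$ as a filtered colimit of objects $A_\lambda\in\mathcal A^{\ge0}$. Then $cX=\operatorname{colim}cA_\lambda$ by (i). The functor $y$ preserves this colimit, because $yc=i^*$ preserves all colimits. Hence $cX$ is good, and $\beta$ is a quasi-isomorphism. This proves (c).

*Step 5: smallness.* For an arbitrary deformation $\mathcal A$, first run the argument with $\mathbb V$ in place of $\mathbb U$. It shows that $i\mathcal B$ generates $\mathcal A$. By (ii), for $B\in\mathcal B$, $A\in\mathcal A$ and $m\gg0$,
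$$\operatorname{Hom}_{\mathcal A}(iB,A)=\operatorname{Hom}_{\mathcal B}(B,\tau^{<m}cA),$$
which is small. By long exact sequences, all Hom groups of $\mathcal A$ are small. So, up to isomorphism, there is only a small set of iterated cones of objects of $i\mathcal B$. Hence $\mathcal A$ is small. ∎

## 5. From dg-deformations to t-deformations

**Proposition 3.** *Let $(I,p)$ be a connective dg-deformation of $J$. Let $\mathcal A\subset L(I)$ be the triangulated subcategory generated by the image of*
$$\mathcal B\xrightarrow{\ h_{\mathcal B}\ }L(J)\xrightarrow{\ p^*\ }L(I),$$
*and let $i:\mathcal B\to\mathcal A$ be the induced functor. Then the t-structure of $L(I)$ restricts to $\mathcal A$, and $(\mathcal A,i)$ is a bounded t-deformation of $\mathcal B$.*

*Proof.* We work with left modules, that is, in the categories opposite to $L(I)$ and $L(J)$. Replacing $I$ by $\tau^{\le0}I$, we may assume that it is concentrated in degrees $\le0$. Since $H^0J\simeq H^0I/\mathfrak nH^0I$, the $H^0J$-modules are the $H^0I$-modules killed by $\mathfrak n$.

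Let $\mathcal W$ be the class of $H^0J$-modules isomorphic to $B^\vee$ for some $B\in\mathcal B^\heartsuit$. By Lemma 1(b), $\mathcal W$ is closed under kernels, cokernels and extensions in the category of $H^0J$-modules. By the same lemma, the essential image of $h_{\mathcal B}$ consists of the bounded $J$-modules with cohomology in $\mathcal W$. Define
$$\mathcal T=\{M\in D^b(I^{\mathrm{op}})\ :\ H^j(S\otimes M)\in\mathcal W\text{ for all }j\}.$$
For every $M$, the modules $H^j(S\otimes M)$ are killed by $\mathfrak n$. The long exact sequence therefore shows that $\mathcal T$ is a triangulated subcategory.

*We have $\mathcal W\subset\mathcal T$.* For $W\in\mathcal W$, the object $S\otimes W$ is computed by $F\otimes_RW$. By (H2), this is a complex whose terms are finite direct sums of copies of $W$. Its cohomology therefore lies in $\mathcal W$.

*The category $\mathcal T$ is closed under truncation and is generated by $\mathcal W$.* Let $M\in\mathcal T$ have cohomology in degrees $\le0$. Then
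$$W=H^0M/\mathfrak nH^0M=H^0(S\otimes M)$$
lies in $\mathcal W$. Hence the fibre $M'$ of $M\to W$ lies in $\mathcal T$. The map $M'\to M$ identifies $H^0M'$ with $\mathfrak nH^0M$, and is an isomorphism on all other cohomology.

Repeat the construction with $M'$. Since $\mathfrak n$ is nilpotent, we reach $\tau^{<0}M$ after finitely many steps. Thus $\tau^{<0}M\in\mathcal T$, and $M$ is built from it by finitely many extensions with objects of $\mathcal W$. Shifting and induction on the cohomological amplitude prove both claims.

It follows that $\mathcal A=\mathcal T^{\mathrm{op}}$, and that $\mathcal A$ inherits a bounded t-structure.

Finally, let $N$ be a $J$-module with $p^*N\in\mathcal T$. Then $N$ is bounded. Each $H^jN$ lies in $\mathcal T$ and is killed by $\mathfrak n$, so
$$H^jN=H^0(S\otimes H^jN)\in\mathcal W.$$
Hence the preimage of $\mathcal A$ in $L(J)\simeq L(S\otimes I)$ is exactly the essential image of $h_{\mathcal B}$. By (M3) and Lemma 1(b), the adjoint $\mathcal B\to\mathcal A_{(S)}$ of $i$ is a t-exact equivalence. ∎

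## 6. Proof of the theorem

**Lemma 4 (Nakayama).** *Let $(I,p)$ and $(I',p')$ be connective dg-deformations of $J$. Every functor $g:I\to I'$ with $p'g=p$ is an equivalence.*

*Proof.* The functor $S\otimes g$ is an equivalence. So the cone $C$ of $I(x,x')\to I'(gx,gx')$ is bounded above and satisfies $S\otimes C=0$. If $C$ were nonzero, its top nonzero cohomology $H$ would satisfy $H=\mathfrak nH$, which is impossible for nilpotent $\mathfrak n$. Thus $g$ is fully faithful.

Every object of $I'$ becomes isomorphic to some $gx$ in $H^0I'/\mathfrak nH^0I'$. Isomorphisms lift modulo a nilpotent ideal, so $g$ is essentially surjective. ∎

### Part 1

By Proposition 2, $(\mathcal A,i)\mapsto(\operatorname{Inj}\mathcal A,\operatorname{Inj}i)$ takes bounded t-deformations to connective dg-deformations.

*It is faithful.* If $f,f':\mathcal A\to\mathcal A'$ satisfy $\operatorname{Inj}f=\operatorname{Inj}f'$, then $h_{\mathcal A'}f=h_{\mathcal A'}f'$ by (3). Hence $f=f'$ by Lemma 1(b) and (M1).

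*It is full.* Let $(\mathcal A,i)$ and $(\mathcal A',i')$ be bounded t-deformations. Let $g:\operatorname{Inj}\mathcal A'\to\operatorname{Inj}\mathcal A$ be an equivalence with $(\operatorname{Inj}i)\,g=\operatorname{Inj}i'$. By (3),
$$g^*h_{\mathcal A}\,i=g^*(\operatorname{Inj}i)^*h_{\mathcal B}=(\operatorname{Inj}i')^*h_{\mathcal B}=h_{\mathcal A'}\,i'.$$
The functors $g^*h_{\mathcal A}$ and $h_{\mathcal A'}$ are t-exact and fully faithful. By the displayed equation and Proposition 2(a), they have the same essential image. So there is a t-exact equivalence $f:\mathcal A\to\mathcal A'$ with $h_{\mathcal A'}f=g^*h_{\mathcal A}$. Then $fi=i'$ by (M1), and $\operatorname{Inj}f=g$ by (3).

*It is essentially surjective.* Given a connective dg-deformation $(I,p)$, take $(\mathcal A,i)$ from Proposition 3. It is small by Proposition 2(a). By (M2), the inclusion $\mathcal A\to L(I)$ equals $\phi^\dagger$ for a functor $\phi:I\to D(\mathcal A)$. Again by (M2), the defining equation $\phi^\dagger i=p^*h_{\mathcal B}$ becomes
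$$i^*\phi=\iota_{\mathcal B}\,p.$$
By Proposition 2(b), $\phi$ therefore takes values in $\operatorname{Inj}\mathcal A$. We obtain a functor $I\to\operatorname{Inj}\mathcal A$ over $J$. It is an equivalence by Proposition 2(c) and Lemma 4.

*It is pseudonatural.* Let $\theta=\theta'\rho$, where $\rho:R\to R'$ is any map and $\theta':R'\to S$ also satisfies (H1) and (H2). The transition functors are $I\mapsto R'\otimes I$ and $\mathcal A\mapsto\mathcal A_{(R')}$, with structure maps given by adjunction.

The counit $e:\mathcal A_{(R')}\to\mathcal A$ is a t-exact functor under $\mathcal B$. So the adjoint of $\operatorname{Inj}e$ is a functor over $J$,
$$\gamma_\rho:R'\otimes\operatorname{Inj}\mathcal A\longrightarrow\operatorname{Inj}(\mathcal A_{(R')}).$$
It is an equivalence by Proposition 2(c) and Lemma 4, applied to $\theta'$. It is natural in $(\mathcal A,i)$ because $e$ is.

For a further map $\rho':R'\to R''$, both $\gamma_{\rho'\rho}$ and $\gamma_{\rho'}\circ(R''\otimes_{R'}\gamma_\rho)$ are adjoint to $\operatorname{Inj}$ of the composite counit, so they agree. Also $\gamma_{\mathrm{id}}=\mathrm{id}$. This proves part 1.

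### Part 2

Assume (C). The map $H^0R\to H^0S$ is surjective, and its kernel is the image of $K^0$. This gives (H1).

For (H2), start with $F_0=R\to S$. Suppose that $F_m\to S$ has been constructed, with $F_m$ finite semifree and with cone in $D(R)^{<-m}$. The cohomology modules of the cone are finitely presented, because $H^0R$ is coherent. Adjoin finitely many basis elements of degree $-m-1$ to kill the cohomology of the cone in that degree. This gives $F_{m+1}\to S$ with cone in $D(R)^{<-m-1}$. The union of the $F_m$ is the required resolution.

Finally, let $(I,p)$ be any dg-deformation of $J$, and let $P=I(x,x')$. The finite filtration of $R$ by the powers of $K$ exhibits $P$ as a finite iterated extension of the complexes
$$(K^a/K^{a+1})\otimes P\simeq(K^a/K^{a+1})\otimes_SJ(px,px'),$$
where $K^a$ now denotes the $a$-th power of the ideal $K$. Both factors on the right lie in $D(S)^{\le0}$, hence so does their tensor product. Thus $I$ is connective, and the stated equivalence follows from part 1. ∎

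## References

[AGH] B. Antieau, D. Gepner, J. Heller, *K-theoretic obstructions to bounded t-structures*, Invent. Math. 216 (2019), 241–300.

[AJS] L. Alonso Tarrío, A. Jeremías López, M. J. Souto Salorio, *Construction of t-structures and equivalences of derived categories*, Trans. Amer. Math. Soc. 355 (2003), 2523–2543.

[GLSV] F. Genovese, W. Lowen, J. Symons, M. Van den Bergh, *Deformations of triangulated categories with t-structures via derived injectives*, arXiv:2411.15359.

[GLV1] F. Genovese, W. Lowen, M. Van den Bergh, *t-structures and twisted complexes on derived injectives*, Adv. Math. 387 (2021), 107826.

[GLV2] F. Genovese, W. Lowen, M. Van den Bergh, *T-structures on dg-categories and derived deformations*, arXiv:2212.12564.

[I1] I. Iwanari, *Hochschild cohomology and deformation theory of stable ∞-categories with t-structures*, arXiv:2506.21867.

[I2] I. Iwanari, *Categorified Koszul duality and deformation theory of higher categories*, arXiv:2611.23899.

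[Lo] W. Lowen, *Obstruction theory for objects in abelian and derived categories*, Comm. Algebra 33 (2005), 3195–3223.

[Lu] J. Lurie, *Spectral Algebraic Geometry*, book manuscript, 2018.

[LV] W. Lowen, M. Van den Bergh, *Deformation theory of abelian categories*, Trans. Amer. Math. Soc. 358 (2006), 5441–5483.

[N] A. Neeman, *The Grothendieck duality theorem via Bousfield's techniques and Brown representability*, J. Amer. Math. Soc. 9 (1996), 205–236.

[RVN] A. Rizzardo, M. Van den Bergh, A. Neeman, *An example of a non-Fourier–Mukai functor between derived categories of coherent sheaves*, Invent. Math. 216 (2019), 927–1004.

[T] B. Toën, *The homotopy theory of dg-categories and derived Morita theory*, Invent. Math. 167 (2007), 615–667.
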